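\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\leb}{\mathcal{L}^{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lloc}{L^{1}_{loc}(\re^n)}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\SBV}{\mathit{SBV}}
\newcommand{\GSBV}{\mathit{GSBV}}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{\hspace{1em}$\Box$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{{\Large Finite Difference Approximation of Free Discontinuity\\
Problems via the Chain Rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gobbino and Mora showed that a large class of free
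discontinuity functionals can be approximated from below, both pointwise
and in the sense of $\Gamma$-convergence, by non-local functionals built
on difference quotients, and that bounded families with bounded energy
are compact. We give a short proof of their theorem. The approximating
densities are defined through a Legendre transform. The
$\Gamma$-liminf inequality then comes from a limit in the sense of
distributions and the chain rule in $\BV$, without discretization,
slicing, or any semicontinuity theorem in $\SBV$.

\medskip
\noindent{\bf AMS subject classifications:} 49J45, 26B30.

\medskip
\noindent{\bf Key words:} free discontinuity problems, $\SBV$ functions,
$\Gamma$-convergence, non-local functionals, chain rule.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The energy of a free discontinuity problem charges a function both for
its gradient and for its jumps. In the isotropic case it has the form
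\begin{equation}
\F_{\varphi,\psi}(u)=\int_{\re^n}\varphi(|\nabla u|)\,dx+
\int_{S_u}\psi(u^+-u^-)\,d\hn,
\label{defn:F}
\end{equation}
with $\varphi$ convex and $\psi$ concave. The choice $\varphi(r)=r^2$,
$\psi\equiv1$ gives the functional of {\sc D. Mumford} and {\sc J. Shah}
\cite{ms}, and the general existence theory is due to {\sc L. Ambrosio}
\cite{a-exist}.

{\sc E. De Giorgi} conjectured that the Mumford-Shah functional is a
limit of double integrals of finite differences, and {\sc M. Gobbino}
\cite{g} proved it. Gobbino and {\sc M. G. Mora} \cite{gm} then treated
(\ref{defn:F}) by means of the functionals
\begin{equation}
\F_\ep(u)=\int_{\re^n\times\re^n}\varphi_{\ep|\xi|}\left(
\frac{|u(x+\ep\xi)-u(x)|}{\ep|\xi|}\right)\eta(\xi)\,d\xi\,dx.
\label{defn:Fep}
\end{equation}
Their main result \cite[Theorem 6.3]{gm}, restated below as
Theorem~\ref{thm:main}, says that for a ``sectionable'' $\varphi$ the
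densities $\{\varphi_\rho\}_{\rho>0}$ can be chosen so that
\begin{enumerate}
\item[(C1)] $\F_\ep(u)\le\F_{\varphi,\psi}(u)$ for all $u\in\lloc$ and
$\ep>0$;
\item[(C2)] $\F_\ep(u)\to\F_{\varphi,\psi}(u)$ as $\ep\to0^+$, for all
$u\in\lloc$;
\item[(C3)] $\{\F_\ep\}$ $\Gamma$-converges to $\F_{\varphi,\psi}$ in
$\lloc$;
\item[(C4)] whenever
$\sup_{\ep>0}\{\F_\ep(u_\ep)+\|u_\ep\|_\infty\}<+\infty$, some sequence
$\{u_{\ep_j}\}$ with $\ep_j\to0^+$ converges in $\lloc$ to an element of
$\GSBV(\re^n)$.
\end{enumerate}

The hard part is the estimate from below in (C3). The approaches to
estimates of this kind that we know of are the following.
\begin{itemize}
\item In \cite{g,gm} one reduces to dimension one, solves a discrete
minimum problem with a convex-concave cost, interpolates the limit
function on a grid, and concludes by Ambrosio's semicontinuity theorem
and the characterization of $\GSBV$ by sections. The method of \cite{g}
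also underlies \cite[Chapter 5]{braides}, the discrete scheme of
\cite{chambolle}, and the extension to symmetric gradients in
\cite{adkt}.
\item In \cite{bdstv} general non-local energies are studied by
localization and integral representation. Their growth is modelled on
the Mumford-Shah case, and the theorem of \cite{g} is an ingredient.
\end{itemize}

Here we make the estimate \emph{linear}. We build $\varphi_\rho$ so
that, for a rich family of Lipschitz functions $T:\re\to\re$, the energy
density controls the difference quotients of $T\circ u$ up to an
additive constant. Difference quotients pass to the limit in the sense
of distributions, so the limit of the energy densities controls the
derivative of $T\circ u$. The chain rule and a supremum over $T$ then
give the bulk term, the jump term, and the vanishing of the Cantor part
all at once, in any dimension.

Thus none of the steps in the first item above is needed. Semicontinuity
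of $\F_{\varphi,\psi}$ becomes a consequence of the theorem, and the
same formula covers infinite values of $\varphi$ and $\psi$, which in
\cite{gm} require a further diagonal argument. Compactness takes one
mollification at scale $\ep$, in place of the comparison between the
scales $\ep$ and $k\ep$ used in \cite{g,gm}. From the theory of $\BV$
functions we use only the textbook facts (B1)--(B3) of
\S\,\ref{subsec:sbv}.

Several ideas are borrowed. Testing with $T\circ u$ through the chain
rule is the device by which Ambrosio \cite{a-new}, and {\sc G. Alberti}
and {\sc C. Mantegazza} \cite{am}, proved the compactness theorem in
$\SBV$. Taking distance functions as $T$ goes back to \cite{a-metric}.
Suprema of measures are a standard tool for lower bounds
\cite[Proposition 1.16]{braides}. Mollification at the scale of the
kernel is used for compactness in \cite{ab,bbm}. Our proof of (C1), and
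the averaging over directions, follow \cite{g,gm}. What we add is the
choice (\ref{defn:phirho}) of the densities, and the observation that it
lets the chain rule argument act directly on finite differences.

After the preliminaries of \S\,\ref{sec:prelim}, we estimate finite
differences in one fixed direction in \S\,\ref{sec:dir}. Compactness is
the subject of \S\,\ref{sec:cpt}. The main theorem is deduced in
\S\,\ref{sec:main}, and \S\,\ref{sec:examples} computes the densities in
two cases.

\section{Preliminaries}
\label{sec:prelim}

We write $\leb$ for Lebesgue measure, $\sigma$ for the rotation
invariant probability measure on $S^{n-1}$, and $D_v$ for the
distributional derivative in the direction $v$. For each integer $k\ge1$
we set $\tau_k(s)=(s\wedge k)\vee(-k)$ and $u^k=\tau_k\circ u$. We agree
that $0\cdot\infty=0$.

\subsection{Special functions of bounded variation}
\label{subsec:sbv}

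Let $u^+$ and $u^-$ be the approximate upper and lower limits of $u$. On
the discontinuity set $S_u=\{u^-<u^+\}$ we put $[u]=u^+-u^-$, and
outside it we call $\tilde u$ their common value. If
$w\in\BV_{loc}(\re^n)$ is bounded, then $S_w$ is countably
$\hn$-rectifiable, with a unit normal $\nu_w$, and
$$Dw=\nabla w\,\leb+D^cw+[w]\,\nu_w\,\hn\lfloor_{S_w}.$$
The Cantor part $D^cw$ is concentrated on an $\leb$-negligible Borel set
disjoint from $S_w$. One writes $w\in\SBV_{loc}(\re^n)$ if $D^cw=0$, and
$u\in\GSBV(\re^n)$ if $u^k\in\SBV_{loc}(\re^n)$ for all $k$. We quote
three facts from \cite{afp}.

\begin{description}
\item[\textnormal{(B1)}] \emph{Chain rule} (Theorem 3.99). If
$w\in\BV_{loc}(\re^n)$ is bounded and $T:\re\to\re$ is Lipschitz, then
$$D(T\circ w)=T'(\tilde w)\,(\nabla w\,\leb+D^cw)+
\big(T(w^+)-T(w^-)\big)\,\nu_w\,\hn\lfloor_{S_w},$$
where $T'$ is taken to be $0$ wherever it does not exist.

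\item[\textnormal{(B2)}] \emph{Sections} (Theorems 3.107, 3.108 and
2.71). Let $w\in\SBV_{loc}(\re^n)$ be bounded and let $v\in S^{n-1}$.
For a.e.\ $y\in v^\perp$ the function $z(t)=w(y+tv)$ is in
$\SBV_{loc}(\re)$, with $z'(t)=\langle\nabla w(y+tv),v\rangle$ a.e.,
$S_z=\{t:y+tv\in S_w\}$, and $[z](t)=[w](y+tv)$ on $S_z$. For every
Borel function $h\ge0$,
$$\int_{v^\perp}\ \sum_{t\,:\,y+tv\in S_w}h(y+tv)\,dy=
\int_{S_w}h\,|\langle\nu_w,v\rangle|\,d\hn.$$

\item[\textnormal{(B3)}] \emph{Truncations} (Section 4.5). If
$u\in\GSBV(\re^n)$, then $(u^k)^\pm=\tau_k(u^\pm)$, and $\nabla u^k$
equals $\nabla u$ a.e.\ in $\{|u|<k\}$ and $0$ a.e.\ elsewhere.
\end{description}

We shall also use an elementary property of measures.

\begin{lemma}\label{lemma:sup}
Let $\lambda$ and $\mu$ be positive Borel measures, and let $\{h_i\}$ be
a sequence of non-negative Borel functions with $h_i\lambda\le\mu$ for
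all $i$. Then $(\sup_ih_i)\,\lambda\le\mu$.
\end{lemma}
\prf Split a Borel set $E$ into Borel sets $E_1,\dots,E_m$ such that
$h_1\vee\dots\vee h_m=h_i$ on $E_i$. Then
$\int_E(h_1\vee\dots\vee h_m)\,d\lambda\le\sum_i\mu(E_i)=\mu(E)$. Let
$m\to\infty$.\qed

\subsection{The limit functional and $\Gamma$-convergence}

The assumptions on the densities in (\ref{defn:F}) are these:
\begin{description}
\item[\textnormal{(H1)}] $\varphi:[0,+\infty[\,\to[0,+\infty]$ is
non-decreasing, convex and lower semicontinuous, and
$\varphi(r)/r\to+\infty$ as $r\to+\infty$;
\item[\textnormal{(H2)}] $\psi:\,]0,+\infty[\,\to[0,+\infty]$ is
non-decreasing and concave, and $\psi(t)/t\to+\infty$ as $t\to0^+$. It
is extended by $\psi(0)=0$ and $\psi(+\infty)=\sup\psi$.
\end{description}
The semicontinuity of $\varphi$ and the value of $\psi(+\infty)$ are
left implicit in \cite{gm}; Remark~\ref{rmk:conv} shows that they are no
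restriction.

On $\lloc$ we define $\F_{\varphi,\psi}(u)$ by (\ref{defn:F}) if
$u\in\GSBV(\re^n)$, and as $+\infty$ otherwise. If $\varphi(0)=0$, then
(B3) and monotone convergence give
\begin{equation}
\F_{\varphi,\psi}(u)=\sup_k\F_{\varphi,\psi}(u^k)
\qquad\forall\,u\in\lloc,
\label{eqn:trunc}
\end{equation}
both sides being infinite when $u\notin\GSBV(\re^n)$.

By the definition of $\Gamma$-convergence, (C2) and (C3) both follow
from (C1) and the inequality
\begin{equation}
\liminf_{j\to\infty}\F_{\ep_j}(u_j)\ge\F_{\varphi,\psi}(u)
\qquad\mbox{whenever $\ep_j\to0^+$ and $u_j\to u$ in $\lloc$,}
\label{eqn:liminf}
\end{equation}
because constant sequences are then recovery sequences.

\section{The Directional Functionals $F_{\rho,v}$}
\label{sec:dir}

In this section and the next, $f$ satisfies (H1) with $f(0)=0$, and $g$
satisfies (H2). For $a\ge0$ and $t\ge0$ we put
$$f^*(a):=\sup_{r\ge0}\{ar-f(r)\},\qquad\theta_a(t):=\min\{at,g(t)\},$$
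and we define the approximating densities by
\begin{equation}
\varphi_\rho(r):=\max_{0\le a\le1/\rho}
\left\{\frac{\theta_a(\rho r)}{\rho}-f^*(a)\right\}
\qquad(\rho>0,\ r\ge0).
\label{defn:phirho}
\end{equation}
Only the following properties of $f^*$ and $\theta_a$ will be used.
\begin{description}
\item[\textnormal{(P1)}] $f^*$ is finite, continuous and non-negative,
$f^*(0)=0$, and $f(r)=\sup_a\{ar-f^*(a)\}$, where $a$ may be restricted
to the positive rationals.
\item[\textnormal{(P2)}] $\theta_a(t)$ is continuous in $(a,t)$, it is
non-decreasing and subadditive in $t$, it satisfies
$0\le\theta_a(t)\le at$, and it increases to $g(t)$ as $a\to+\infty$.
For each $a>0$ there is $\ell_a>0$ such that $\theta_a(t)=at$ on
$[0,\ell_a]$.
\end{description}
Indeed, $f^*$ is finite because $f$ is superlinear, and (P1) is
Fenchel-Moreau duality for the even extension of $f$. As for (P2), on
$]0,+\infty[$ the function $g$ is either finite and continuous or
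identically $+\infty$. Moreover $\theta_a$ is concave and vanishes at
$0$, hence subadditive, and $\ell_a$ exists because $g(t)/t\to+\infty$
as $t\to0^+$.

It follows that $\varphi_\rho(r)$ is finite, non-negative, and
continuous in $(\rho,r)$. By its definition,
\begin{equation}
\frac{\theta_a(t)}{\rho}\le\varphi_\rho\left(\frac t\rho\right)+f^*(a)
\qquad\mbox{if } t\ge0 \mbox{ and } 0\le a\le\frac1\rho.
\label{eqn:key}
\end{equation}
Since $\theta_1(t)\ge t\wedge\ell_1$, for every $M>0$ we also have
\begin{equation}
t\wedge M\le\gamma_M\,\theta_1(t),\qquad
\mbox{where }\gamma_M:=1\vee(M/\ell_1).
\label{eqn:gamma}
\end{equation}

\subsection{Statement of the results}

Given $\rho>0$ and $v\in S^{n-1}$, we compare the functionals
\begin{align*}
F_{\rho,v}(u)&:=\int_{\re^n}\varphi_\rho\left(
\frac{|u(x+\rho v)-u(x)|}{\rho}\right)dx,\\
G_v(w)&:=\int_{\re^n}f(|\langle\nabla w,v\rangle|)\,dx+
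\int_{S_w}g([w])\,|\langle\nu_w,v\rangle|\,d\hn,
\end{align*}
defined for $u\in\lloc$ and for bounded $w\in\BV_{loc}(\re^n)$,
respectively.

\begin{thm}\label{thm:below}
Let $v\in S^{n-1}$, $\rho_j\to0^+$, and $u_j\to u$ in $\lloc$. Suppose
that $L:=\liminf_jF_{\rho_j,v}(u_j)$ is finite. Then, for every $k$,
\begin{enumerate}
\item[(i)] $D_vu^k$ is a Radon measure;
\item[(ii)] if $u^k\in\BV_{loc}(\re^n)$, then
$\langle D^cu^k,v\rangle=0$ and $G_v(u^k)\le L$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:above}
If $w\in\SBV_{loc}(\re^n)$ is bounded, then $F_{\rho,v}(w)\le G_v(w)$
for all $\rho>0$ and $v\in S^{n-1}$.
\end{thm}

\subsection{Estimates from below}

\noindent{\sc Proof of Theorem \ref{thm:below}.} Call $e_j$ the
integrand of $F_{\rho_j,v}(u_j)$. Along a subsequence, $\int e_j\,dx\to
L$ and $e_j\leb$ converges weakly$^*$ to a positive measure $\mu$ with
$\mu(\re^n)\le L$.

\medskip
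\noindent\emph{Step 1: passing to the limit.} Let $a>0$, and let
$T:\re\to\re$ satisfy
\begin{equation}
|T(s)-T(t)|\le\theta_a(|s-t|)\qquad\forall\,s,t\in\re.
\label{hp:T}
\end{equation}
Let $\chi\in C^\infty_c(\re^n)$. As soon as $a\rho_j\le1$, a change of
variable and (\ref{eqn:key}) give
\begin{align*}
\left|\int T(u_j(x))\,\frac{\chi(x-\rho_jv)-\chi(x)}{\rho_j}\,dx\right|
&=\left|\int\frac{T(u_j(x+\rho_jv))-T(u_j(x))}{\rho_j}\,\chi(x)\,dx
\right|\\
&\le\int\big(e_j+f^*(a)\big)\,|\chi|\,dx.
\end{align*}
Since $T$ is Lipschitz, $T\circ u_j\to T\circ u$ in $\lloc$. In the limit
we obtain
$$\left|\int(T\circ u)\,D_v\chi\,dx\right|\le
\int|\chi|\,d\mu+f^*(a)\int|\chi|\,dx.$$
Hence $D_v(T\circ u)$ is a Radon measure, and
\begin{equation}
|D_v(T\circ u)|\le\mu+f^*(a)\,\leb.
\label{eqn:DT}
\end{equation}
By (\ref{eqn:gamma}), the function $T=\tau_k/\gamma_{2k}$ satisfies
(\ref{hp:T}) with $a=1$. This proves (i).

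\medskip
\noindent\emph{Step 2: optimizing in $T$.} Suppose that
$w:=u^k\in\BV_{loc}(\re^n)$. Let $C$ be an $\leb$-negligible Borel set,
disjoint from $S_w$, on which $D^cw$ is concentrated, and let
$A:=\re^n\setminus(C\cup S_w)$. The three summands of
$$\lambda:=\leb+|\langle D^cw,v\rangle|+
|\langle\nu_w,v\rangle|\,\hn\lfloor_{S_w}$$
are concentrated on $A$, $C$ and $S_w$, respectively.

For rational numbers $a>0$ and $q$, set $T_{a,q}(s):=\theta_a(|s-q|)$.
As $\theta_a$ is non-decreasing and subadditive, $T_{a,q}$ satisfies
(\ref{hp:T}), and so does $T_{a,q}\circ\tau_k$. We apply (\ref{eqn:DT})
to the latter function, and we compute $D_v(T_{a,q}\circ w)$ by (B1).
The result is $(h_{a,q}\vee0)\,\lambda\le\mu$, where
$$h_{a,q}:=\begin{cases}
|T_{a,q}'(\tilde w)|\,|\langle\nabla w,v\rangle|-f^*(a)&\mbox{on }A,\\
|T_{a,q}'(\tilde w)|&\mbox{on }C,\\
|T_{a,q}(w^+)-T_{a,q}(w^-)|&\mbox{on }S_w.
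\end{cases}$$

Fix a point $x$ and a slope $a$. If $x\notin S_w$, any $q$ with
$0<|\tilde w(x)-q|<\ell_a$ gives $|T_{a,q}'(\tilde w(x))|=a$. If $x\in
S_w$, then $h_{a,q}(x)\to\theta_a([w](x))$ as $q\to w^-(x)$. Taking now
the supremum in $a$, by (P1) and (P2) we find
$$\sup_{a,q}h_{a,q}\ \ge\ \begin{cases}
f(|\langle\nabla w,v\rangle|)&\mbox{on }A,\\
+\infty&\mbox{on }C,\\
g([w])&\mbox{on }S_w.
\end{cases}$$
By Lemma~\ref{lemma:sup}, the $\lambda$-integral of the right-hand side
is at most $\mu(\re^n)\le L$. Therefore $\lambda(C)=0$ and $G_v(w)\le
L$, which is (ii).\qed

\subsection{Pointwise estimates}

\noindent{\sc Proof of Theorem \ref{thm:above}.} Let
$z\in\SBV_{loc}(\re)$, and write $I_t=\,]t,t+\rho[$. For a.e.\ $t$,
$$\delta(t):=|z(t+\rho)-z(t)|\le\int_{I_t}|z'|\,ds+
\sum_{s\in S_z\cap I_t}[z](s).$$
Each $\theta_a$ is non-decreasing and, being continuous, countably
subadditive. Hence
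\begin{align*}
\theta_a(\delta(t))-\rho f^*(a)
&\le\int_{I_t}\big(a|z'|-f^*(a)\big)\,ds+
\sum_{s\in S_z\cap I_t}\theta_a([z](s))\\
&\le\int_{I_t}f(|z'|)\,ds+\sum_{s\in S_z\cap I_t}g([z](s)).
\end{align*}
The maximum of the left-hand side over $a\in[0,1/\rho]$ is
$\rho\,\varphi_\rho(\delta(t)/\rho)$. Each $s$ lies in $I_t$ for a set
of $t$ of measure $\rho$, so integrating in $t$ and dividing by $\rho$
gives
$$\int_\re\varphi_\rho\left(\frac{\delta(t)}{\rho}\right)dt\le
\int_\re f(|z'|)\,ds+\sum_{s\in S_z}g([z](s)).$$
Take $z(t)=w(y+tv)$, integrate over $y\in v^\perp$, and use (B2).\qed

\section{Compactness}
\label{sec:cpt}

\begin{thm}\label{thm:cpt}
Let $\eta\in L^1(\re^n)$ be non-negative, with $\eta>c>0$ on an open
ball $B$. Let $\F_\ep$ be given by (\ref{defn:Fep}) and
(\ref{defn:phirho}). If $\F_\ep(u_\ep)+\|u_\ep\|_\infty\le M<+\infty$
for all $\ep>0$, then every sequence $\{u_{\ep_j}\}$ with
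$\ep_j\to0^+$ has a subsequence converging in $\lloc$.
\end{thm}
\prf Let $R:=\sup_{\xi\in B}|\xi|$ and
$\Delta_\ep(x,\xi):=u_\ep(x+\ep\xi)-u_\ep(x)$. Suppose that $\ep R\le1$.
Since $|\Delta_\ep|\le2M$ a.e., by (\ref{eqn:gamma}) and
(\ref{eqn:key}) we have
$$|\Delta_\ep|\le\gamma_{2M}\,\theta_1(|\Delta_\ep|)\le
\gamma_{2M}\,\ep R\left\{\varphi_{\ep|\xi|}
\left(\frac{|\Delta_\ep|}{\ep|\xi|}\right)+f^*(1)\right\}
\qquad\mbox{a.e.\ in }\re^n\times B.$$
Thus for every ball $U\subset\re^n$,
\begin{equation}
\int_{U\times B}|\Delta_\ep|\,d\xi\,dx\le
\gamma_{2M}R\left(\frac Mc+f^*(1)\,\leb(U)\,\leb(B)\right)\ep.
\label{eqn:delta}
\end{equation}
Choose $\zeta\in C_c^\infty(B)$ with $\int\zeta\,d\xi=1$, and set
$z_\ep(x):=\int u_\ep(x+\ep\xi)\,\zeta(\xi)\,d\xi$. Because
$\int\nabla\zeta\,d\xi=0$,
$$z_\ep(x)-u_\ep(x)=\int_B\Delta_\ep(x,\xi)\,\zeta(\xi)\,d\xi,\qquad
\nabla z_\ep(x)=-\frac1\ep\int_B\Delta_\ep(x,\xi)\,\nabla\zeta(\xi)\,d\xi.$$
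By (\ref{eqn:delta}), $z_\ep-u_\ep\to0$ in $L^1(U)$ and $\{z_\ep\}$ is
bounded in $W^{1,1}(U)$. As $U$ is arbitrary, Rellich's theorem gives
the conclusion.\qed

\section{Approximation of Free Discontinuity Problems}
\label{sec:main}

\begin{defn}[\cite{gm}]\label{defn:sect}
{\rm A function $\varphi$ as in (H1) is \emph{sectionable} in $\re^n$ if
\begin{equation}
\varphi(|\alpha|)=\int_{S^{n-1}}
\overline\varphi(|\langle\alpha,v\rangle|)\,d\sigma(v)
\qquad\forall\,\alpha\in\re^n
\label{eqn:sect}
\end{equation}
for some convex $\overline\varphi:[0,+\infty[\,\to[0,+\infty]$.}
\end{defn}

\begin{thm}[Gobbino and Mora]\label{thm:main}
Let $\varphi$ and $\psi$ satisfy (H1) and (H2), with $\varphi$
sectionable in $\re^n$. Let $\eta\in L^1(\re^n)$ be non-negative and
radial, and suppose that $\{\eta>c\}$ has an interior point for some
$c>0$. Then there are continuous functions
$\varphi_\rho:[0,+\infty[\,\to[0,+\infty[$, $\rho>0$, for which the
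functionals (\ref{defn:Fep}) satisfy (C1), (C2), (C3) and (C4).
\end{thm}

\subsection{Proof}

If $\varphi(0)>0$, then $\F_{\varphi,\psi}\equiv+\infty$ and we take
$\varphi_\rho\equiv1$. So assume that $\varphi(0)=0$. We may also assume
that $\int\eta\,d\xi=1$, since a constant factor can be moved from
$\eta$ to $\varphi_\rho$.

\medskip
\noindent\emph{Step 1: the densities.} By (\ref{eqn:sect}) we have
$\overline\varphi(0)=0$, so the non-negative convex function
$\overline\varphi$ is non-decreasing. Set
$$f(r):=\lim_{t\to1^-}\overline\varphi(tr),\qquad
g:=\frac\psi\kappa,\qquad\mbox{where }
\kappa:=\int_{S^{n-1}}|v_1|\,d\sigma(v).$$
Then $f$ is convex, non-decreasing and left-continuous, with $f(0)=0$.
By monotone convergence and the left-continuity of $\varphi$, identity
(\ref{eqn:sect}) holds with $f$ in place of $\overline\varphi$. In
particular $f\ge\varphi$, so $f$ satisfies (H1). Clearly $g$ satisfies
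(H2).

Define $\varphi_\rho$ by (\ref{defn:phirho}). Since $\eta$ is radial,
Tonelli's theorem gives
\begin{equation}
\F_\ep(u)=\int_{\re^n}F_{\ep|\xi|,\,\xi/|\xi|}(u)\,\eta(\xi)\,d\xi,
\qquad
\F_{\varphi,\psi}(w)=\int_{\re^n}G_{\xi/|\xi|}(w)\,\eta(\xi)\,d\xi
\label{eqn:avg}
\end{equation}
for all $u\in\lloc$ and all bounded $w\in\SBV_{loc}(\re^n)$.

\medskip
\noindent\emph{Step 2: proof of (C1).} We may assume that
$u\in\GSBV(\re^n)$. Theorem~\ref{thm:above}, (\ref{eqn:avg}) and
(\ref{eqn:trunc}) give
$\F_\ep(u^k)\le\F_{\varphi,\psi}(u^k)\le\F_{\varphi,\psi}(u)$. Let
$k\to\infty$, using the continuity of $\varphi_\rho$ and Fatou's lemma.

\medskip
\noindent\emph{Step 3: proof of (C2) and (C3).} It remains to prove
(\ref{eqn:liminf}), and we may assume that its left-hand side $\Lambda$
is finite. For $\xi\ne0$ put
$$L(\xi):=\liminf_{j\to\infty}F_{\ep_j|\xi|,\,\xi/|\xi|}(u_j).$$
Fatou's lemma gives $\int L\,\eta\,d\xi\le\Lambda$. So $\{L<+\infty\}$
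has positive measure, and therefore contains a basis of $\re^n$.
Applying Theorem~\ref{thm:below} in the directions of this basis, we get
first $u^k\in\BV_{loc}(\re^n)$ from (i), and then $D^cu^k=0$ from (ii).
By (ii) again, $G_{\xi/|\xi|}(u^k)\le L(\xi)$ for every $\xi\neq0$.
Hence $\F_{\varphi,\psi}(u^k)\le\Lambda$ by (\ref{eqn:avg}), and
$\F_{\varphi,\psi}(u)\le\Lambda$ by (\ref{eqn:trunc}).

\medskip
\noindent\emph{Step 4: proof of (C4).} Theorem~\ref{thm:cpt} provides a
convergent sequence. By (\ref{eqn:liminf}) its limit has finite energy,
so it lies in $\GSBV(\re^n)$.\qed

\subsection{Remarks}

The proof is complete; the following remarks are not needed for it.

\begin{rmk}
{\rm The densities in \cite{gm} are infimal convolutions, of the form
$$\min\left\{f(l)+\rho^{-1}g(\rho(r-l)):0\le l\le r\right\}.$$
They dominate (\ref{defn:phirho}), because $\theta_a(\rho r)\le a\rho
l+g(\rho(r-l))$. So Theorems \ref{thm:below} and \ref{thm:cpt} hold for
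them too. Our constant $\kappa$ accounts for the factor
$|\langle\nu_w,v\rangle|$ in (B2). This factor is missing from Lemma
4.1(iii) in the arXiv version of \cite{gm}, which affects the
normalization of the densities there but not the statement of the
theorem.}
\end{rmk}

\begin{rmk}
{\rm As noted in \cite[Remark 6.4]{gm}, concavity of $\psi$ can be
weakened to subadditivity and lower semicontinuity. Our proof covers
this case once we set
$\theta_a(t):=\inf\{a(t-s)+g(s):0\le s\le t\}$, since (P2) still holds.}
\end{rmk}

\begin{rmk}\label{rmk:conv}
{\rm Our two conventions in (H1) and (H2) lose nothing. The case
$\varphi(0)>0$ is trivial without them, so let $\varphi(0)=0$.

If $\varphi$ is not left-continuous at some $r>0$, then
$\F_{\varphi,\psi}$ is not lower semicontinuous along the functions
$t\,((1-|x|)\vee0)$ as $t\to r^-$. Hence it is not a $\Gamma$-limit of
any family.

Next, raising $\psi(+\infty)$ above $\sup\psi$ does not change the
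functional, because $N:=\{x\in S_u:[u](x)=+\infty\}$ is
$\hn$-negligible whenever $\F_{\varphi,\psi}(u)<+\infty$. Indeed, by
(B2) and monotone convergence, on almost every line parallel to a
coordinate axis the sections $z_k$ of $u^k$ have energy bounded in $k$.
The sets $\{[z_k]>1\}$ increase with $k$, so they all lie in one finite
set. On each bounded interval missing this set, (H1) and (H2) bound the
variation of $z_k$ uniformly in $k$. The section of $u$, which is finite
a.e., is therefore locally bounded, and so the line misses $N$. The last
formula of (B2), used in the $n$ coordinate directions, now gives
$\hn(N\cap S_{u^k})=0$ for all $k$.}
\end{rmk}

\section{Examples}
\label{sec:examples}

Let $\int\eta\,d\xi=1$. Since $f^*$ is non-decreasing, for $r>0$ formula
(\ref{defn:phirho}) can be written as
$$\varphi_\rho(r)=\max_{0\le a\le m}\{ar-f^*(a)\},\qquad\mbox{where }
m=m(\rho,r):=\frac1\rho\min\left\{1,\frac{\psi(\rho r)}{\kappa r}\right\}.$$

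\begin{example}
{\rm For $\varphi(r)=r^2$ we can take $f(r)=nr^2$, so that
$f^*(a)=a^2/(4n)$ and
$$\varphi_\rho(r)=\begin{cases}
nr^2&\mbox{if }2nr\le m,\\
mr-m^2/(4n)&\mbox{otherwise.}
\end{cases}$$
With $\psi\equiv1$ this approximates the Mumford-Shah functional. With
$\psi(t)=\sqrt t$ it approximates an energy which can be finite when
$\hn(S_u)=+\infty$.}
\end{example}

\begin{example}
{\rm Let $\varphi=0$ on $[0,1]$ and $\varphi=+\infty$ elsewhere, so that
the bulk term is the constraint $|\nabla u|\le1$. Then
(\ref{eqn:sect}) holds with $\overline\varphi=\varphi$. We get
$f^*(a)=a$ and $\varphi_\rho(r)=m\,((r-1)\vee0)$.}
\end{example}

\end{document}
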